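\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Proof of topological order and of decoupling in thick layered Bragg glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ pinned planes of vortex lines with Villain coupling. Dislocation loops of any number and shape are allowed between all planes. We prove that the stack stays topologically ordered in the limit of infinite planes, for periodic pinning of any strength, once the core energy $J$ exceeds a constant times $(\ln N)^9$. This holds for temperatures $T\lesssim J/\ln N$ and long wavelength disorder $\Delta\lesssim J^2/\ln N$. For $\Delta\gtrsim(1+J)^2$ we prove that the planes decouple, at every $T$ and $N$. A disorder driven transition therefore exists, and it is located up to a factor $\ln N$. Stability for $N=\infty$ at fixed $J$ is not obtained.
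\end{abstract}

\maketitle

Whether a periodic medium can keep its topological order in the presence of impurities is a basic question for vortex lattices, charge density waves and random field magnets. Arbitrarily weak disorder destroys long range translational order \cite{larkin}. If dislocations are forbidden, elastic theory predicts that correlations in three dimensions decay only algebraically \cite{elastic,GLD}. Giamarchi and Le Doussal argued that this state survives when dislocations are allowed, and it is known as the Bragg glass \cite{GLD}. The question is delicate because a loop of size $R$ costs an energy $R\ln R$, while it is expected to gain at least of order $R$ from the disorder.

A stack of planes of vortex lines, with dislocations lying between the planes, was introduced as a test case by Kierfeld, Nattermann and Hwa \cite{KNH}. Carpentier, Le Doussal and Giamarchi \cite{CLG} treated it by a replica variational method and a perturbative renormalization group (see also \cite{KH}). They found a coupled glass at weak disorder and a transition to decoupled planes at stronger disorder. Fisher \cite{fisher} objected that such calculations do not decide the balance between the cost and the gain of a large loop. He gave an approximate scaling argument for stability at large core energy, and simulations point the same way \cite{GH}. The rigorous work that we know of concerns the loss of translational order \cite{AW}, or the roughness of media without dislocations \cite{DEHP}. The latter uses the fact that energy fluctuations are at most the square root of the volume. This bounds the gain of a loop by $R^{3/2}$, which exceeds its core energy $JR$ once $R\gtrsim J^2$. We know of no proof of either glass phase of the layered model.

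Here we prove that both the coupled and the decoupled regime occur in a stack of infinite lateral size. The main step replaces $R^{3/2}$ by $R$ times a power of a logarithm. The bound holds uniformly over the shapes of the loops, in the presence of all other loops, and for any pinning strength. Order then persists up to a thickness $N\sim\exp(cJ^{1/9})$. Our ordered regime differs from that of \cite{CLG} in three respects: $N$ is finite, the coupling has Villain form, and the large parameter is the core energy, as in \cite{fisher}. The decoupling result also covers the cosine coupling of \cite{CLG} and is uniform in $N$.

Plane $j=1,\dots,N$, with $N\ge2$, carries a real displacement $\phi_j(x)$, in units of the line spacing. Between planes $j$ and $j+1$ lies a slip plane with an integer field $n_j(x)$. All fields vanish for $x$ outside $\Lambda=\{-L,\dots,L-1\}^2$, where $L\ge2$ is a power of two. The top and bottom of the stack are free. We write $\nabla$ for the lattice gradient within a plane, $(\partial\phi)_j=\phi_{j+1}-\phi_j$, $D=(\nabla,\partial)$, and a star for adjoints. The Euclidean norm $|\cdot|$, the scalar product $(\cdot,\cdot)$ and the sum of absolute values $|\cdot|_1$ include the sum over planes. The Hamiltonian is
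\begin{equation}\label{H}
H=\frac12|\nabla\phi|^2+\frac\mu2|\partial\phi-n|^2+\frac J2|\nabla n|^2-(\eta,\nabla\phi)
+\sum_{x,j}U_{x,j}\big(\phi_j(x)-\theta_j(x)\big).
\end{equation}
Dislocations are the level lines of the $n_j$. At $J=0$, the sum over $n$ gives the Villain version of the coupling $-\mu\cos2\pi(\phi_{j+1}-\phi_j)$.

The long wavelength disorder $\eta$ consists of independent centered Gaussians of variance $\Delta$ on the in-plane bonds. The phases $\theta_j(x)$ are independent and uniform modulo one. The $U_{x,j}$ are arbitrary bounded measurable functions of period one, and may be random if they are independent of $\theta$ and $\eta$. This includes Gaussian random fields with any number of harmonics, whose law is unchanged by a random translation. Brackets denote the thermal average at temperature $T>0$, and an overbar denotes the disorder average. We fix $\mu>0$ and put $\ell=\ln N$. The letters $C,c$ denote positive constants that depend only on $\mu$ and may change from line to line.

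Let $P(r)$ be the disorder averaged probability that a dislocation loop of length at least $r$, in any slip plane, encircles or borders a given lateral position $o$. We prove the following two statements.

(I) {\it There is a constant $C_0$, depending only on $\mu$, such that if
\begin{equation}\label{hyp}
J\ge C_0\ell^9,\qquad T\le\frac J{C_0\ell},\qquad \Delta\le\frac{J^2}{C_0\ell},
\end{equation}
then for all $L$, $U$, $j$, $o$ and $r$,}
\begin{equation}\label{locked}
\overline{\langle n_j(o)^2\rangle}\le\frac1N,\qquad P(r)\le\frac1N\,e^{-r/N^7}.
\end{equation}

(II) {\it There is a constant $C_1$, depending only on $\mu$, such that if $\Delta\ge C_1(1+J)^2$, then for all $T>0$, $J\ge0$, $N$, $U$ and $j$,
\begin{equation}\label{decoupled}
\overline{\langle n_j(0)\rangle^2}\ge c\ln L .
\end{equation}
For the cosine coupling the same bound holds for $\phi_{j+1}(0)-\phi_j(0)$, once $\Delta$ exceeds an absolute constant.}

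The proof of (I) is a Peierls argument in which the disorder is transformed together with the configuration, as in the work of Ding and Zhuang on the random field Ising model \cite{DZ}. We begin by separating the dislocations from the elastic field. Let
\[
Q(v)=|\nabla v|^2+\mu|\partial v|^2=(v,\cL v),\qquad \cL'=\nabla^*\nabla+\mu\,\partial\partial^*,
\]
where $\cL'$ acts on the slip planes. Then $\cL\partial^*=\partial^*\cL'$ and $\nabla\cL'=\cA\nabla$. Here $\cA$ acts on the bonds of the slip planes. For bonds of a given orientation it is the lattice Laplacian, with vertical weight $\mu$, reflecting on the two lateral faces that these bonds cross and absorbing on the other four. Its inverse $G$ satisfies
\begin{equation}\label{G}
G(e,e)\le C,\qquad |G(e,e')|\le CN^2e^{-c|e-e'|/N^2}.
\end{equation}
For the first bound, integrate the return probability over time. It is a product of three one dimensional kernels and is at most $C(1+t)^{-3/2}$, since for $t>L^2$ the decay of the absorbing lateral kernel compensates for the reflecting one. The second bound follows from the Neumann series, because $\cA$ has range one and its spectrum lies in $[c/N^2,C]$.

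The displacement induced by a slip $n$ is $h[n]=\mu\cL^{-1}\partial^*n$. Completing the square with $\phi'=\phi-h[n]$ gives
\begin{equation}\label{split}
H=\frac12Q(\phi')-(\eta,\nabla\phi')+\sum U\big(\phi'-\theta+h[n]\big)+E(n)-(Y,\nabla n),
\end{equation}
\[
E(n)=\frac J2|\nabla n|^2+\frac\mu2(\nabla n,G\nabla n),\qquad Y=\mu G\partial\eta .
\]
Thus the dislocations feel the pinning only through the shift $\theta\to\theta-h[n]$.

Call a bond $e$ of a slip plane charged if $\nabla_en\neq0$, and draw around it the lateral square of half side $N^3|\nabla_en|$. Group the charged bonds of all slip planes according to the connected components of the union of these squares. Charged bonds of one plaquette fall in the same group. Hence the restriction of $\nabla n$ to a group is the gradient of a unique integer field $m$ vanishing outside $\Lambda$. We call $m$ a {\it contour} of $n$, and $M=|\nabla m|^2\ge|\nabla m|_1$ its size. The field $n$ is the sum of its contours.

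Write $n=m+n'$. If a charged bond $e'$ of $n'$ is at lateral distance $r$ from a charged bond of $m$, then $r>N^3|\nabla_{e'}n'|$. By (\ref{G}),
\[
|(\nabla m,G\nabla n')|\le|\nabla m|_1\sum_{r>N^3}CNr\cdot r\cdot N^2e^{-cr/N^2}\le CM .
\]
Therefore $E(n)-E(n')\ge(J/2-C)M$. Let $F(\theta)$ be the free energy of the full model, dislocations included. Summing (\ref{split}) over $n'$, we obtain for every sample
\begin{equation}\label{peierls}
\langle\mathbf 1_{\{m\text{ is a contour}\}}\rangle\le
\exp\Big\{-\frac1T\Big[\Big(\frac J2-C\Big)M-(Y,\nabla m)+F(\theta-h[m])-F(\theta)\Big]\Big\}.
\end{equation}

We also need an entropy bound. Let $\cC_M$ be the set of possible contours of size $M$ with a charged bond within lateral distance $M$ of $o$. Divide the plane into cells of side $N^3$. The square around $e$ meets at most $C(\nabla_em)^2$ cells. So for $m\in\cC_M$, the charged bonds and $o$ lie over a connected set of at most $CM$ cells, which can be toured in $CM$ steps.

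Suppose that we choose $m\in\cC_M$ and mark $q$ bonds, with repetitions allowed, each within distance $CN$ of a charged bond of $m$. We give them integer labels whose absolute values sum to at most $CM$. In the order of the tour, their successive lateral displacements from $o$ have total length at most $CN^3(M+q)$. There are at most $[C(1+X/q)]^q$ vectors of $\Z^q$ with $|\cdot|_1\le X$. The number of labelled collections obtained from all $m\in\cC_M$ is therefore at most
\begin{equation}\label{count}
[N(1+M/q)]^{Cq}.
\end{equation}
In particular $|\cC_M|\le N^{CM}$.

We now come to the central estimate, which controls the change of $F$ under a shift of the phases. Fix $\eta$ and $U$. The substitution $\phi\to\phi+\theta$ shows that $F(\theta)-Q(\theta)/2$ is $-T$ times the logarithm of a Laplace transform. It is thus smooth and concave. If $f_v(\theta)$ denotes the derivative of $F$ in the direction $v$, then
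\begin{equation}\label{concave}
F(\theta+v)\le F(\theta)+f_v(\theta)+\tfrac12Q(v).
\end{equation}
Moreover $F$ has period one in each $\theta_j(x)$. We use nothing else about $F$, which is why the pinning strength never appears.

Fix an integer $p\ge2$, let $\|\cdot\|_p$ be the $L^p$ norm over $\theta$, and set
\[
\|v\|=\|f_v\|_p,\qquad d(s)=\|F(\theta+s)-F(\theta)\|_p .
\]
Since $\theta+s$ is again uniform, $d$ is even and subadditive, and $d(s)\le\|s\|$. It depends on $s$ only modulo integers. Applying (\ref{concave}) to $\pm tv$ gives
\begin{equation}\label{force}
\|v\|\le\frac2t\,d(tv)+\frac t2\,Q(v)\qquad(t>0).
\end{equation}
With $t=1$ and $v$ the indicator of a site, this gives $\|v\|\le C$. Hence
\begin{equation}\label{lip}
d(s)\le C|s|_1 .
\end{equation}
Let $V(s)$ be the number of sites at which $s$ is not an integer. We claim that {\it for every $s$, every $R_1\ge2$ and every $0<R\le R_1$,}
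\begin{equation}\label{key}
d(s)\le C(\ln R_1)^{21/4}\Big[p\Big(RQ(s)+\frac{V(s)}R\Big)\Big]^{1/2},
\qquad d(s)\le C[pV(s)]^{1/2}.
\end{equation}
For a smooth bump of height one and size $R$, the first bound is of order $R$ up to logarithms. The proof rounds $s$ to an integer field by repeated steps with random signs, a device familiar from discrepancy theory \cite{LSV}. This bounds $d$ in terms of the forces $f_v$. Inequality (\ref{force}) then bounds the forces in terms of $d$, with a gain.

Put $R_*=CR_1^2$ and $\delta=1/\ln R_*$, with $C$ so large that $\delta\le1/2$ and $R_1\delta^{-3/2}\le R_*/2$. Let $a$ be the smallest number such that
\begin{equation}\label{defa}
\|v\|\le a\,[p\rho\,Q(v)]^{1/2}
\quad\text{whenever } 1\le\rho\le R_*\text{ and }|{\rm supp}\,v|\le p\rho^3 .
\end{equation}
It is finite because the volume is finite and $Q$ is positive definite.

First, let $v_i$ be functions supported on at most $\rho^3$ sites each, with $1\le\rho\le R_*$, such that each bond touches at most $C$ of the supports. For independent random signs $\epsilon_i$ we have
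\begin{equation}\label{signs}
\E\Big\|\sum_i\epsilon_iv_i\Big\|\le Ca\Big[p\rho\sum_iQ(v_i)\Big]^{1/2}.
\end{equation}
To see this, order the $v_i$ by decreasing $Q(v_i)$ and split them into consecutive groups $I_0,I_1,\dots$ of $p$ members, the last possibly smaller. The sum over $I_0$ is bounded directly by (\ref{defa}). For $k\ge1$ let $q_k=\max_{I_k}Q(v_i)$. Since $pq_k\le\sum_{I_{k-1}}Q(v_i)$, we have $\sum_{k\ge1}pq_k\le\sum_iQ(v_i)$.

The unit sphere of $\mathbb R^{I_k}$ has a $\frac12$-net with at most $5^p$ points. The quantity $(\sum_{I_k}f_{v_i}^2)^{1/2}$ is at most twice the maximum of $|f_v|$ over $v=\sum_{I_k}\alpha_iv_i$ with $\alpha$ in the net. Each such $v$ has $Q(v)\le Cq_k$ and obeys (\ref{defa}). The $L^p$ norm of the maximum is at most $5$ times the largest $L^p$ norm. Hence
\[
\Big\|\sum_{k\ge1}\sum_{i\in I_k}f_{v_i}^2\Big\|_{p/2}\le Ca^2\rho\sum_{k\ge1}pq_k\le Ca^2\rho\sum_iQ(v_i).
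\]
Khintchine's inequality, $\E|\sum\epsilon_if_i|^p\le p^{p/2}(\sum f_i^2)^{p/2}$, applied at fixed $\theta$, completes the proof of (\ref{signs}).

Second, we show that for $0<R\le R_*/2$,
\begin{equation}\label{round}
d(s)\le\frac{Ca}{\delta}\,[p\,\cE_R(s)]^{1/2},\qquad
\cE_R(s)=RQ(s)+\frac{V(s)}{\delta^3R}.
\end{equation}
One can always round each site independently to one of the two nearest integers, with an error $\xi$ of mean zero. Then $d(s)\le\E\|\xi\|$. Symmetrization and (\ref{signs}) with $\rho=1$ give
\begin{equation}\label{site}
d(s)\le Ca[pV(s)]^{1/2}.
\end{equation}
If $R<1/\delta$, then $V\le\cE_R$ and (\ref{round}) follows.

If $R\ge1/\delta$, we perform one partial rounding. Let $\psi$ be the convolution of the indicator of $[0,R]$ with the uniform density on $[0,\delta R]$. Let the $\chi_i$ be the functions $\prod_{\alpha=1}^3\psi(x_\alpha-y_\alpha-k_\alpha R)$ with $k\in\Z^3$, where $x_3=j$ and $y$ is uniform in $[0,R]^3$. They sum to one, and each is supported on at most $(2R)^3$ sites. At a given site, one of them equals $1$ with probability at least $1-3\delta$. On a given bond, $\sum_i|D_e\chi_i|$ is at most $2/(\delta R)$ and vanishes with probability at least $1-2\delta$. Its mean square is thus at most $8/(\delta R^2)$. Put
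\[
\lambda={\rm dist}(s,\Z),\qquad\sigma=\sum_i\epsilon_i\chi_i,\qquad s'=s+\sigma\lambda .
\]
We have $|D_e\lambda|\le|D_es|$ and $\lambda\le1/2$, and $\lambda$ is nonzero at only $V(s)$ sites. For $e=(z,z')$, use $D_e(\chi\lambda)=\chi(z')D_e\lambda+\lambda(z)D_e\chi$. This gives
\begin{align*}
\E\sum_iQ(\chi_i\lambda)&\le2Q(s)+\frac{CV(s)}{\delta R^2},\\
\E\,Q(s')=Q(s)+\E\,Q(\sigma\lambda)&\le(2+\delta)Q(s)+\frac{CV(s)}{\delta^2R^2},\\
\E\,V(s')&\le\frac{1+3\delta}2\,V(s).
\end{align*}
The second line uses that $\sigma$ has mean zero, and $(b+b')^2\le(1+\delta)b^2+(1+1/\delta)b'^2$. The third holds because one of $s\pm\lambda$ is an integer at every site.

The first line and (\ref{signs}) give $\E\|\sigma\lambda\|\le Ca[p\,\cE_R(s)]^{1/2}$. The other two give
\[
\E\,\cE_{R/2}(s')\le(1+C\delta)\,\cE_R(s).
\]
Now $d(s)\le d(s')+\|\sigma\lambda\|$. We repeat the step at scales $R/2,R/4,\dots$ until the scale falls below $1/\delta$, and finish with (\ref{site}). There are at most $C/\delta$ steps, during which the mean of $\cE$ grows by a bounded factor. Adding the costs proves (\ref{round}).

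Third, we bound $a$. Take $v$ as in (\ref{defa}), with $Q(v)=1$. Choose $t=\tau(p\rho)^{1/2}$ and $R=\rho/(\tau\delta^{3/2})$, with $\tau\ge2\delta^{-3/2}$. Then $R\le R_*/2$ and $\cE_R(tv)\le2\tau p\rho^2\delta^{-3/2}$. Inserting (\ref{round}) in (\ref{force}) and taking the supremum over $v$ and $\rho$ yields
\[
a\le C\delta^{-7/4}\tau^{-1/2}\,a+\tau/2 .
\]
For $\tau$ a large multiple of $\delta^{-7/2}$ the first term is at most $a/2$. Thus $a\le C\delta^{-7/2}$. The first bound in (\ref{key}) now follows from (\ref{round}) at the scale $R\delta^{-3/2}$. The second follows from (\ref{site}) with $R_1=2$.

We next apply (\ref{key}) to the displacement produced by a distribution of dipoles. Let $b$ be a field on the bonds of the stack, with $|b|_1\le\Theta$ and at most $\Theta$ nonzero entries. We claim that
\begin{equation}\label{dipole}
d(w)\le C\ell^{29/4}(p\Theta)^{1/2}+C\Theta/N
\end{equation}
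{\it for $w=\int_0^{t_1}e^{-t\cL}D^*b\,dt$ with $t_1\le N^3$, and also for $w=\cL^{-1}D^*b$ if $D^*b$ sums to zero along each vertical line.}

In the second case the vertical spectral gap gives $|e^{-t\cL}D^*b|_1\le CN^{1/2}e^{-ct/N^2}\Theta$. By (\ref{lip}), the times $t>N^3$ then contribute at most $C\Theta/N$. It suffices to treat the first case.

The kernel $e^{-t\cL}$ is a product of three one dimensional kernels, each a contraction for $|\cdot|_1$. The method of images in the direction of each bond gives
\begin{equation}\label{heat}
|e^{-t\cL}D^*b|_1\le C(1+t)^{-1/2}|b|_1 .
\end{equation}
Cut the integral at $t=1,4,16,\dots$ into at most $C\ell$ pieces $w_\rho$, where $w_\rho$ comes from times $t\le\rho^2$ and $\rho=1,2,4,\dots$. Since $\cL w_\rho$ is the difference of two end point terms, (\ref{heat}) gives
\[
|w_\rho|_1\le C\rho\Theta,\qquad|\cL w_\rho|_1\le C\Theta/\rho .
\]
We now slice $w_\rho$ by amplitude, as is usual for elliptic equations with measure data \cite{BG}. Let $T_\kappa$ be truncation to $[-\kappa,\kappa]$. Choose $\kappa_0\in(N^{-11}/2,N^{-11}]$ to be a power of two, and write
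\[
w_\rho=T_{\kappa_0}w_\rho+\sum_{\kappa=\kappa_0,2\kappa_0,\dots,\rho/2}u_\kappa+(w_\rho-T_\rho w_\rho),
\qquad u_\kappa=T_{2\kappa}w_\rho-T_\kappa w_\rho .
\]
Each $u_\kappa$ is a nondecreasing $1$-Lipschitz function of $w_\rho$. It is bounded by $\kappa$ and vanishes where $|w_\rho|\le\kappa$. Hence
\[
Q(u_\kappa)\le(u_\kappa,\cL w_\rho)\le C\kappa\Theta/\rho,\qquad V(u_\kappa)\le C\rho\Theta/\kappa .
\]
With $R=\rho/\kappa\le CN^{13}$, (\ref{key}) gives $d(u_\kappa)\le C\ell^{21/4}(p\Theta)^{1/2}$. The last term of the decomposition has $V\le C\Theta$, so it obeys the same bound.

For the first term we use (\ref{lip}). At most $CN^9\Theta$ sites lie within lateral distance $N^4$ of the support of $b$. They contribute at most $C\kappa_0N^9\Theta\le C\Theta/N^2$. By Chebyshev's inequality, a random walk travels a lateral distance of order $N^4$ by time $N^3$ with probability at most $CN^{-5}$. The other sites thus contribute at most $CN^3N^{-5}\Theta$. Summing over at most $C\ell$ values of $\rho$ and at most $C\ell$ values of $\kappa$ proves (\ref{dipole}).

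We can now bound the pinning energy of all contours at once. We coarse grain them, following Chalker and Fisher, Fr\"ohlich and Spencer \cite{FFS}. Fix a large number $A$; constants with the index $A$ may depend on it. We show that, outside an event of probability at most $N^{-A(1+M/N^7)}$,
\begin{equation}\label{gain}
F(\theta)-F(\theta-h[m])\le C_A\,\ell^{35/4}M\qquad\text{for all }m\in\cC_M .
\end{equation}

Choose $K$ with $N\le2^K<2N$. For $0\le k\le K$, let $m^k$ be obtained by replacing $m$, in each slip plane, by its lower median on each dyadic square of side $2^k$. This is an integer field, it vanishes outside $\Lambda$ because $L$ is a power of two, and $m^0=m$. We apply the Poincar\'e inequality for $|\cdot|_1$ to a square and to a union of two adjacent squares. It gives
\[
|m^k-m^{k+1}|_1\le C2^kM,\qquad\sum|\text{jumps of }m^k|\le CM/2^k,
\]
where the sum runs over pairs of adjacent squares. Thus $|\nabla m^k|_1\le CM$, and $m^k=0$ unless $2^k\le CM$.

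The jumps determine $m^k$, and a jump can occur only if the two squares contain a charged bond of $m$. By (\ref{count}), with $q$ of order $1+M/2^k$, there are at most $N^{C(1+M/2^k)}$ possibilities for the pair $(m^k,m^{k+1})$. For $2^k\le CM$ choose
\[
p=\lceil A'\ell(1+M/2^k)\rceil\le C_A\,\ell M/2^k ,
\]
with $A'$ large depending on $A$. The number of pairs is then at most $e^p$.

For $k<K$, apply (\ref{dipole}) to $h[m^k-m^{k+1}]$, with $\Theta=C2^kM$. It shows that
\[
\|F(\theta-h[m^{k+1}])-F(\theta-h[m^k])\|_p\le C_A\,\ell^{31/4}M .
\]
By Markov's inequality, the difference exceeds $e^2$ times this bound with probability at most $e^{-2p}$. So all pairs satisfy the enlarged bound, except with probability $e^{-p}$.

The coarsest field $m^K$ needs a separate argument, because $h[m^K]$ is not close to an integer inside a wide loop. Let $S_j=\sum_{i<j}m^K_i$, so that $S$ is integer and $\partial S=m^K$. Let $\bar S$ be its average over the $N$ planes. Applying $\cL$ to both sides verifies that
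\[
h[m^K]=S-\bar S-g,\qquad g=\cL^{-1}\nabla^*\nabla(S-\bar S).
\]
For $i=0,\dots,N-1$ put
\[
r_i=\lfloor\bar S+i/N\rfloor-\bar S,\qquad v_i=e^{-N^2\cL}r_i .
\]
These fields do not depend on $j$, and $|r_i|<1$ at each site. Since $N\bar S$ is an integer, $\sum_ir_i=0$, and so $\sum_iv_i=0$. Averaging (\ref{concave}) over $i$ gives
\begin{equation}\label{jensen}
F(\theta-h[m^K])\ge\frac1N\sum_iF(\theta-h[m^K]+v_i)-\frac12\max_iQ(v_i).
\end{equation}
The fields $\nabla r_i$ and $\nabla(S-\bar S)$ live on the bonds lying over charged bonds of $m^K$. Both have at most $CNM$ nonzero entries, and $|\cdot|_1\le CNM$. By (\ref{heat}),
\[
Q(v_i)=(r_i,e^{-2N^2\cL}\nabla^*\nabla r_i)\le CM .
\]
Modulo integers,
\[
-h[m^K]+v_i\equiv g-\int_0^{N^2}e^{-t\cL}\nabla^*\nabla r_i\,dt .
\]
Both terms are covered by (\ref{dipole}) with $\Theta=CNM$. With $p$ chosen as above for $k=K$, we get $d(-h[m^K]+v_i)\le C_A\ell^{31/4}M$. We take the same union bound, now over $m^K$ and $i$. By (\ref{jensen}), $F(\theta)-F(\theta-h[m^K])\le C_A\ell^{31/4}M$ for all $m\in\cC_M$, except with probability $e^{-p}$.

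Adding the at most $C\ell$ scales proves (\ref{gain}). The total failure probability is at most $C\ell N^{-A'(1+M/2N)}$, which is small enough for large $A'$.

The long wavelength disorder is simpler. The covariance of $Y$ is $\Delta\mu^2G\partial\partial^*G\le\Delta\mu G$. Consider a set $\mathcal S$ of $q$ bonds at mutual lateral distances at least $N^3$. By (\ref{G}), the restriction of $G$ to $\mathcal S$ has norm at most $C$. Hence
\begin{equation}\label{gauss}
\overline{\exp\Big(\frac c\Delta\sum_{e\in\mathcal S}Y_e^2\Big)}\le2^q .
\end{equation}
Suppose that $(Y,\nabla m)>JM/8$ for some $m\in\cC_M$. The bonds with $|Y_e|\le J/16$ contribute at most $JM/16$. By the Cauchy--Schwarz inequality, the other charged bonds have $\sum Y_e^2>(J/16)^2M$.

A cell lies under at most $2N^7$ bonds. In each cell keep the one of these charged bonds with the largest $|Y_e|$, if there is any. Then keep only the best of the four parity classes of cells. This leaves a set $\mathcal S$ as above, with $q\ge1$ and
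\[
\sum_{e\in\mathcal S}Y_e^2\ge cJ^2(q+M/N^7).
\]
By (\ref{count}) there are at most $N^{C(q+M/N^7)}$ such sets. We use (\ref{gauss}) and sum over $q$. If $\Delta\le J^2/(C_A\ell)$, then outside an event of probability at most $N^{-A(1+M/N^7)}$,
\begin{equation}\label{stress}
(Y,\nabla m)\le JM/8\qquad\text{for all }m\in\cC_M .
\end{equation}

We now assemble the proof of (I). Assume (\ref{hyp}), with $C_0$ large depending on $A$. When (\ref{gain}) and (\ref{stress}) hold, the bracket in (\ref{peierls}) is at least $JM/4$. Also $|\cC_M|e^{-JM/4T}\le N^{-2AM}$. The averaged probability $P_M$ that some member of $\cC_M$ is a contour therefore satisfies
\begin{equation}\label{PM}
P_M\le3N^{-A(1+M/N^7)}.
\end{equation}
A loop of length at least $r$ that encircles or borders $o$ belongs to a contour in some $\cC_M$ with $M\ge r$. Thus $P(r)\le\sum_{M\ge r}P_M$.

Next, let $M_*$ be the largest size of a contour with $m_j(o)\neq0$. Each such contour contains a loop around $o$ in slip plane $j$, which crosses a fixed ray from $o$ within distance $M_*$. There are thus at most $M_*$ of these contours, and each has $|m_j(o)|\le M_*$. Hence $|n_j(o)|\le M_*^2$, and $\overline{\langle n_j(o)^2\rangle}\le\sum_MM^4P_M$. Taking for $A$ a sufficiently large absolute constant gives (\ref{locked}).

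We turn to (II). The idea comes from Garban and Sep\'ulveda \cite{GS}, who showed that a two dimensional Gaussian field of large variance cannot be recovered from its fractional part. We use two known facts.

(a) For a centered Gaussian weight on $\Z^k$, adding a linear term to the exponent cannot decrease the variance of any linear function \cite{RSD}.

(b) There is a $b_0>0$ such that the integer field $u$ on $\Lambda$, with zero boundary values and weight $e^{-b_0|\nabla u|^2/2}$, has ${\rm Var}\,u(0)\ge c\ln L$ \cite{FS}.

Fix $j$ and $U$. For an integer function $u$ on $\Lambda$, let $\tilde u$ equal $u$ on plane $j+1$ and zero on the other planes. Put
\[
m=\partial\tilde u,\qquad s=\tilde u+\frac J\mu\nabla^*\nabla\tilde u,\qquad w_u=s+J\partial^*m .
\]
Then $m$ is an integer field with $m_j=u$, and $\mu(\partial s-m)=J\nabla^*\nabla m$. Consider the substitution
\[
(\phi,n)\to(\phi+s,n+m),\qquad\omega=(\eta,\theta)\to\tau_u\omega=(\eta+\nabla w_u,\theta+s).
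\]
It leaves the pinning term of (\ref{H}) unchanged. The new terms linear in $n$ are $-\mu(n,\partial s-m)+J(\nabla n,\nabla m)=0$. The new terms linear in $\phi$ are $(\nabla\phi,\nabla s+J\nabla\partial^*m-\nabla w_u)=0$. So $H$ changes by a constant, and $X(\omega)=\langle n_j(0)\rangle$ satisfies
\[
X(\tau_u\omega)=X(\omega)+u(0).
\]

The maps $\tau_u$ form a group that preserves Lebesgue measure in $(\eta,\theta)$. Consequently the law of the disorder is unchanged if we draw $\omega$ and then replace it by $\tau_u\omega$, with $u$ drawn from
\[
\pi_\omega(u)\propto\exp\big(-|\eta+\nabla w_u|^2/2\Delta\big).
\]
It follows that $\overline{X^2}\ge\overline{{\rm Var}_{\pi_\omega}u(0)}$.

Now $|\nabla u|^2\le|\nabla w_u|^2\le C(1+J)^2|\nabla u|^2$. For $\Delta\ge C_1(1+J)^2$, the quadratic form $b_0|\nabla u|^2-|\nabla w_u|^2/\Delta$ is therefore nonnegative. Writing the exponential of half this form as a Gaussian integral exhibits $\pi_\omega$ as a mixture of linear tilts of the measure in (b). The variance of a mixture is at least the mean of the variances, so (a) and (b) give (\ref{decoupled}). For the cosine coupling take $s=w_u=\tilde u$, which leaves the cosine unchanged. The same argument applies to $X=\langle\phi_{j+1}(0)-\phi_j(0)\rangle$ whenever $\Delta\ge1/b_0$.

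These results give a rigorous counterpart of the Lindemann criterion of \cite{KNH,CLG}. For $J$ and $T$ as in (\ref{hyp}), the slip between neighbouring planes is bounded at small $\Delta$ and unbounded at large $\Delta$. Any boundary $\Delta_c$ between the two regimes obeys
\begin{equation}
\frac{c}{\ln N}\le\frac{\Delta_c}{J^2}\le C ,
\end{equation}
whatever the periodic pinning. The bounds are uniform as $T\to0$. Since the pinning is arbitrary, the translational correlation length may be as short as the lattice spacing, and the ordered stack is then very much thicker than that length. The layered geometry matters for the limit $L\to\infty$. It excludes dislocations threading the stack, which are expected to destroy a two dimensional Bragg glass \cite{twod}.

To summarize, we have proved that a layered Bragg glass of thickness up to $\exp(cJ^{1/9})$ is stable against dislocation loops, and that strong long wavelength disorder decouples a stack of any thickness. This falls short of the prediction of \cite{CLG,fisher} that order persists at $N=\infty$ for fixed parameters. Reaching that limit would require removing the logarithms from (\ref{key}). It would also require controlling the polarization of small loops, whose interaction is here cut off by the free surfaces. We have not treated weak pinning at $J=0$, nor shown that the boundary is unique or that the transition is first order, as found in \cite{CLG}.

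\end{document}
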